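\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\en}{\mathcal{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title{Infinite-volume states for gradient models on transitive graphs and Kazhdan's property (T)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On regular trees, $\Z$-valued gradient models have delocalized homogeneous gradient Gibbs states, as well as homogeneous Gibbs states which concentrate on a prescribed finite set $A$ of heights. We show that on general graphs both phenomena are tied to the failure of Kazhdan's property (T).

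For the discrete Gaussian and all $p$-SOS models with $p>1$, on every unimodular transitive graph and at every temperature, a delocalized ergodic gradient Gibbs state exists if and only if the symmetry group does not have property (T). We deduce this from the existence of a gradient Gibbs state for every tilt, which we prove without amenability and without finite approximations of the graph.

We then construct ergodic low-temperature states with arbitrary localization sets and arbitrary weights, whenever the group acts non-elementarily on a tree or on a real hyperbolic space. A finitely generated group with a non-Abelian free subgroup has a Cayley graph on which the SOS model has such states if and only if it does not have property (T).
\end{abstract}
\textbf{MSC2020 subject classifications:} 82B26 (primary); 60K35, 22D55 (secondary)

\tableofcontents

\section{Introduction}

\subsubsection*{Gradient models on lattices, trees and other graphs}

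In a gradient model every vertex of a graph carries an integer height, and a height difference $k$ along an edge costs the energy $U(k)$. The standard examples are the $p$-SOS models $U(k)=|k|^p$, among them the SOS model ($p=1$) and the discrete Gaussian ($p=2$). A basic problem is to find the infinite-volume states which share the symmetries of the graph.

On $\Z^d$ these states are organized by their tilt, see Funaki and Spohn \cite{FS97} for real heights and Sheffield \cite{Sh05} for integer heights. On regular trees, the boundary law equation has revealed two further phenomena. First, there are delocalized gradient Gibbs measures which are invariant under all automorphisms, although this symmetry leaves no room for a tilt in the usual sense \cite{KS17,HK21}. Second, Abbondandolo, Henning, K\"ulske and Majer \cite{AHKM} found at strong coupling, for any finite set $A$ of heights, a homogeneous Markov-chain Gibbs measure concentrated on $A$. For $|A|\geq2$ it is not a mixture of the states concentrated on single heights. For clock models, its extremal decomposition is studied in \cite{KSch}.

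These constructions need the absence of cycles. Work on other nonamenable graphs has mostly concerned inhomogeneous interface states of the Ising model on hyperbolic lattices \cite{SS90,GRS15,DCL,Ve26}. In this paper we ask which property of the tree is responsible for the two phenomena.

\subsubsection*{Main new result: Delocalized states exist if and only if property (T) fails}

For delocalization we obtain a complete answer when $U$ is convex with superlinear power growth. By Theorem \ref{main}, delocalized ergodic gradient Gibbs measures exist exactly when the symmetry group does not have property (T). The answer is the same for all temperatures, for all such potentials, and for all Cayley graphs of a given group.

That property (T) forces localization is a form of a classical fact on cocycles, due to Schmidt and Zimmer (see \cite[Chapter 9]{Zi84}). The content of the theorem is the converse. By results of Mok, Korevaar--Schoen and Shalom \cite{Mo95,KoS97,Sha00}, a group without (T) carries a random harmonic function with homogeneous increments. We treat this function as a tilt, and prove in Theorem \ref{tilt} that every tilt is attained by a gradient Gibbs measure.

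The usual proofs of such a statement minimize a specific free energy. This requires F{\o}lner sets \cite{Sh05,BGMT}, or at least sofic approximations \cite{BM}, here of the graph together with the random tilt. Neither is available in general. The maximal Gibbs measure of an attractive system needs no approximation, but on a nonamenable graph it can be metastable and comes with no useful energy bound. Our main tool, Proposition \ref{relax}, produces a homogeneous Gibbs measure of \emph{low energy} on any unimodular transitive graph. It combines the sequential Gumbel representation of Hazan and Jaakkola \cite{HJ12} with the comparison of minimizers of submodular functions \cite{To78}. As in the entropy formulas of \cite{Ki75,Al17}, the vertices are visited in a random order.

\subsubsection*{Localization sets beyond trees}

Theorem \ref{walls} gives ergodic Gibbs measures with arbitrary localization sets on a class of graphs which contains all regular tessellations of hyperbolic spaces. The weights of the heights in $A$ can be prescribed, and the temperature threshold does not depend on $A$. Property (T) excludes such states. Theorem \ref{free} shows that for the SOS model and for groups with a non-Abelian free subgroup it is the only obstruction, provided that the Cayley graph may be chosen.

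These results are analogues, within the Gibbs measures of a fixed model, of the characterizations of (T) by Connes--Weiss \cite{CW80} and Glasner--Weiss \cite{GW97}, which allow arbitrary invariant processes. Poisson processes of walls, on which Theorem \ref{walls} is based, were used by Mukherjee and Recke \cite{MR23} to build invariant percolations.

Section \ref{sec:def} fixes the setting. Section \ref{sec:main} states the results on delocalization, and Section \ref{sec:loc} those on localization sets. They are proved in Sections \ref{sec:proof1} and \ref{sec:proof2}, respectively.

\section{Definitions}\label{sec:def}

\subsection{Homogeneous fields on transitive graphs}

Let $G=(V,E)$ be an infinite connected graph of finite degree $D$, and let $\Gamma$ be a closed, vertex-transitive and unimodular subgroup of $\mathrm{Aut}(G)$. Examples are a finitely generated group acting on one of its Cayley graphs, and the full automorphism group of a regular tree. We fix $o\in V$, write $B(x,R)$ for balls, and write $\partial\Lambda$ for the outer vertex boundary of $\Lambda\subset V$.

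A random object on $G$ is \emph{homogeneous} if its law is $\Gamma$-invariant, and \emph{ergodic} if in addition all invariant events are trivial. A function of a random object is \emph{covariant} if it commutes with $\Gamma$. We use two standard facts. Adjoining independent i.i.d.\ vertex labels preserves ergodicity. Moreover, every homogeneous random function $m$ on $V\times V$ obeys the \emph{mass transport principle} \cite[Chapter 8]{LP16}
\[
\E\sum_x m(o,x)=\E\sum_x m(x,o),
\]
provided that $m\geq0$ or that one side converges absolutely.

A \emph{divergence-free flow} is a function on oriented edges with $\theta_{xy}=-\theta_{yx}$ and $\sum_{y\sim x}\theta_{xy}=0$. We set
\[
\langle\theta,\nabla u\rangle:=\E\sum_{y\sim o}\theta_{oy}(u_y-u_o).
\]
If $(\theta,u)$ is homogeneous with $u:V\to\R$, and both $\theta_{oy}$ and $\theta_{oy}(u_y-u_o)$ are integrable, then
\begin{equation}\label{parts}
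\langle\theta,\nabla u\rangle=0.
\end{equation}
Indeed, for bounded $u$ mass transport turns the left-hand side into $-2\E[u_o\sum_y\theta_{oy}]$. The general case follows by truncating $u$ and using dominated convergence.

\subsection{Gibbs measures and gradient Gibbs measures}

Throughout, $U:\Z\to[0,\infty)$ is even, convex and of at most polynomial growth, with $U(0)=0$ and $U(1)=1$. In particular $U(k)\geq|k|$. We call $U$ \emph{superlinear} if $U(k)\geq c|k|^p$ for some $c>0$ and $p>1$. The formal Hamiltonian is
\[
H(\varphi)=\sum_{\{x,y\}\in E}U(\varphi_y-\varphi_x).
\]
For $\beta>0$ and finite $\Lambda$, the kernel $\gamma_\Lambda(\cdot\mid\varphi)$ resamples the heights in $\Lambda$ with weights proportional to $e^{-\beta H}$. A \emph{Gibbs measure} is a probability measure on $\Z^V$ which is invariant under all $\gamma_\Lambda$. The kernels commute with joint height shifts, and a probability measure on $\Z^V/\Z$ which is invariant under them is a \emph{gradient Gibbs measure} (GGM).

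The single-site marginal of a homogeneous measure $\mu$ on $\Z^V$ is denoted by $\pi_\mu$. The \emph{energy} of a field with homogeneous increments is
\[
\en(\varphi):=\tfrac12\,\E\sum_{y\sim o}U(\varphi_y-\varphi_o).
\]
Let $P$ be the transition matrix of the simple random walk on $G$ with holding probability $\frac12$.

\begin{defn}
An ergodic GGM $\nu$ is \emph{localized} if it is the image of a homogeneous Gibbs measure. It is \emph{delocalized} if
\[
\lim_{n\to\infty}\sum_xP^n(o,x)\,\nu(\varphi_x-\varphi_o=k)=0\qquad\forall k\in\Z.
\]
\end{defn}

Exactly one of the two cases occurs, see Lemma \ref{alt}. As in \cite{HK21,AHKM}, delocalization refers to the homogeneous measure itself and not to its extremal components. For instance, tilted states on $\Z^d$ are delocalized.

\subsection{Property (T)}

Let $\Pi$ be a continuous unitary representation of $\Gamma$. A map $\xi$ from $V$ to the representation space is covariant if $\xi_{gx}=\Pi(g)\xi_x$. We say that $\Pi$ has a \emph{gap} $\lambda>0$ if
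\begin{equation}\label{gap}
\sum_{y\sim o}\|\xi_y-\xi_o\|^2\geq\lambda\|\xi_o\|^2\qquad\text{for all covariant }\xi.
\end{equation}
By averaging over the compact stabilizer of $o$, this is equivalent to the absence of almost invariant vectors. The group $\Gamma$ has \emph{property (T)} if every representation without non-zero invariant vectors has a gap \cite{BHV}. Taking direct sums, one sees that $\lambda$ can then be chosen independently of $\Pi$.

Covariant maps form a Hilbert space with norm $\|\xi_o\|$. By unimodularity $P$ acts on it as a self-adjoint operator, with $0\leq P\leq1$ and
\begin{equation}\label{dirichlet}
\langle\xi,(1-P)\xi\rangle=\frac1{4D}\sum_{y\sim o}\|\xi_y-\xi_o\|^2 .
\end{equation}
In particular, $P^n$ converges strongly to the projection onto the invariant vectors.

\section{Main result}\label{sec:main}

\subsection{Existence of delocalized gradient Gibbs measures}

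\begin{thm}\label{main}
Let $\beta>0$ be arbitrary.
\begin{enumerate}[(i)]
\item If $\Gamma$ has property (T), then every ergodic GGM is localized.
\item If $\Gamma$ does not have property (T) and $U$ is superlinear, then there are infinitely many delocalized ergodic GGMs of finite energy.
\end{enumerate}
\end{thm}

Part (ii) rests on an existence theorem which holds for every $(G,\Gamma)$. By a \emph{tilt} we mean a homogeneous random element $b$ of $\R^V/\R$ whose increments have moments of all orders.

\begin{thm}\label{tilt}
Let $U$ be superlinear with exponent $p$, let $\beta>0$, and let $b$ be a tilt. Then there is a homogeneous pair $(b,\varphi)$ such that the law of $\varphi\in\Z^V/\Z$ is a GGM of finite energy and
\begin{equation}\label{flux}
\langle\theta,\nabla\varphi\rangle=\langle\theta,\nabla b\rangle
\end{equation}
for every divergence-free flow $\theta$ which is a covariant function of $b$ and has a finite moment of order $\frac p{p-1}$.
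\end{thm}

If $G=\Z^d$ and $b$ is a linear function, the flows in question are the constant ones, and \eqref{flux} says that $\varphi$ has the same mean slope as $b$. On a tree with its full automorphism group, every homogeneous field has increments of mean zero. Random tilts still exist there, and \eqref{flux} detects them.

\subsection{First applications}

In the following examples $U(k)=|k|^p$ with $p>1$, and $\beta>0$ is arbitrary. The facts on property (T) can be found in \cite{BHV}.

\begin{ex}[Trees and buildings]
Every regular tree carries infinitely many delocalized GGMs which are ergodic under the full automorphism group. For a prime $q$, the tree of degree $q+1$ is the Bruhat--Tits building of $\mathrm{PGL}_2(\mathbb Q_q)$. On the $1$-skeleton of the building of $\mathrm{PGL}_n(\mathbb Q_q)$ with $n\geq3$, all ergodic GGMs are localized.
\end{ex}

\begin{ex}[Cayley graphs]
Delocalized ergodic GGMs exist on all Cayley graphs of infinite amenable groups. This includes torsion groups, which have no homomorphism to $\R$ that could serve as a slope. They also exist for lattices in $\mathrm{SO}(n,1)$ and $\mathrm{SU}(n,1)$. They do not exist for lattices in $\mathrm{Sp}(n,1)$, $n\geq2$, nor for $\mathrm{SL}_n(\Z)$, $n\geq3$. Thus neither nonamenability nor negative curvature decides the question. Since (T) is not a quasi-isometry invariant, no property of the large-scale geometry does.
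\end{ex}

\section{Localization sets beyond trees}\label{sec:loc}

We now turn to the states of \cite{AHKM}. On a general graph there are no tree-indexed Markov chains, and the natural form of irreducibility is ergodicity.

\begin{defn}
The model has \emph{arbitrary localization profiles} if there are $c,\beta_0>0$ with the following property. For every $\beta\geq\beta_0$ and every probability vector $\rho$ on $\Z$ with finite support $A$, some ergodic Gibbs measure $\mu$ satisfies
\begin{equation}\label{profile}
\begin{aligned}
\mu(\varphi_x=\varphi_y=a)&\geq(1-e^{-c\beta})\rho(a) &&\forall a\in A,\ \forall\{x,y\}\in E,\\
\pi_\mu(i)&\leq\rho(i)+e^{-c\beta}\max\rho &&\forall i\in\Z.
\end{aligned}
\end{equation}
\end{defn}

The first bound gives $\|\pi_\mu-\rho\|_1\leq2e^{-c\beta}$, and it shows that neighbours disagree with probability at most $e^{-c\beta}$. If $\rho$ is uniform and $e^{-c\beta}<\frac13$, then $A=\{\pi_\mu>\frac12\max\pi_\mu\}$. Different sets $A$ therefore give different ergodic measures, which are mutually singular.

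\subsection{Graphs with expanding walls}

A \emph{wall structure} consists of a standard $\sigma$-finite measure space $(W,m)$ with a measure-preserving action of $\Gamma$, and a measurable covariant map $w\mapsto V_w\subset V$. We require that the pseudo-metric
\[
d_W(x,y):=m\{w\mid V_w\text{ contains exactly one of }x,y\}
\]
be finite, cf.\ \cite{CMV04}. We call the structure \emph{expanding} if $d_W$ is unbounded and the representation on $L^2(W)\oplus\ell^2(V)$ has a gap.

\begin{thm}\label{walls}
If $(G,\Gamma)$ has an expanding wall structure, then for every $U$ the model has arbitrary localization profiles. If $\Gamma$ has property (T), then this fails for every $U$.
\end{thm}

\begin{ex}
Suppose that $\Gamma$ acts continuously on a simplicial tree or on $\mathbb H^n$, and that the action is non-elementary, i.e., there are two hyperbolic elements with no common fixed point at infinity. The stabilizer of $o$ fixes a point, so $V$ maps covariantly into the space. Let $W$ be the set of half-spaces, with the counting measure or the Crofton measure, and let $V_w$ be the preimage of $w$. Then $d_W$ is unbounded.

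High powers of the two elements generate a free Schottky group $F$, which acts freely on $V$. In the case of a tree it also acts freely on $W$. In $\mathbb H^n$ we may assume that its limit set has Hausdorff dimension less than one. Then the boundary of almost every half-space avoids the limit set, and $F$ acts freely and properly on these half-spaces. In both cases the restriction of $L^2(W)\oplus\ell^2(V)$ to $F$ is a multiple of the regular representation, so there is a gap.

Hence Theorem \ref{walls} applies to regular trees of degree at least three, to regular tessellations of $\mathbb H^n$, and to products of these with any Cayley graph. It also applies to every Cayley graph of a group which surjects onto a non-Abelian free group.
\end{ex}

\subsection{Groups with free subgroups}

A countable group has the \emph{Haagerup property} if the constant $1$ is a pointwise limit of positive definite functions vanishing at infinity. Equivalently, it has a proper affine isometric action on a Hilbert space \cite{CCJJV}. This property governs the stronger form of delocalization which is considered in \cite{HK21,AHKM}.

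\begin{thm}\label{free}
Let $\Gamma$ be a finitely generated group with a non-Abelian free subgroup. Then $\Gamma$ has a Cayley graph on which, for the SOS model, the following are equivalent:
\begin{enumerate}[(i)]
\item $\Gamma$ does not have property (T);
\item the model has arbitrary localization profiles;
\item for all large $\beta$ there is a delocalized ergodic GGM.
\end{enumerate}
On the same graph, $\Gamma$ has the Haagerup property if and only if for all large $\beta$ there is a homogeneous GGM $\nu$ such that, for every $k\in\Z$, $\nu(\varphi_x-\varphi_o=k)\to0$ as $x\to\infty$.
\end{thm}

By the Tits alternative, this covers all nonamenable finitely generated groups which are linear or hyperbolic.

\begin{rk}[What is not proved]
We do not know whether Theorem \ref{main}(ii) holds for the SOS model on every graph. Nor do we know whether arbitrary localization profiles occur on \emph{every} nonamenable Cayley graph of a group without (T). On trees, Theorem \ref{walls} does not contain the result of \cite{AHKM}, which allows non-convex potentials and yields Markov chains.
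\end{rk}

\section{Proof of Theorems \ref{main} and \ref{tilt}}\label{sec:proof1}

We first consider spins in $I=\{-M,\dots,M\}$ in a homogeneous random environment $\omega$. For $x\sim y$, let $J_{xy}$ be a convex function on $\{-2M,\dots,2M\}$ which depends covariantly on $\omega$. We assume that $J_{xy}(k)=J_{yx}(-k)$ and that $|J_{xy}|$ is bounded by a deterministic constant. Given $v:I\to\R$ and $s\in\R$, put
\[
h_x(\psi):=\tfrac12\sum_{y\sim x}J_{xy}(\psi_y-\psi_x)+v(\psi_x)-s\psi_x,\qquad\psi\in I^V .
\]

\begin{pro}\label{relax}
For Lebesgue-almost every $s$ there is a homogeneous pair $(\omega,\psi)$ such that, given $\omega$, the law of $\psi$ is a Gibbs measure on $I^V$ for the weights $e^{-\sum_xh_x}$, and
\[
\E h_o(\psi)\leq\E h_o(0)+C_0+2\log\Bigl(1+2\,\E\sum_{y\sim o}|\psi_y-\psi_o|\Bigr).
\]
Here $C_0$ is an absolute constant.
\end{pro}

The measure is obtained from the configuration $0$ in two steps. The system first relaxes upwards above a floor at $0$, and then relaxes downwards while the floor is removed. We shall see that a suitable free energy does not increase in either step.

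\subsection{Gibbs distributions as minimizers}

Independently of $\omega$ and of each other, attach to every vertex $x$ a uniform time $T_x\in[0,1]$, a standard exponential clock $S_x$, and standard Gumbel variables $X_x(k)$, $k\in I$, shifted to have mean zero. Recall that for weights $q\geq0$ on $I$, not all zero,
\begin{equation}\label{gumbel}
\E\max_k\bigl(X_x(k)+\log q(k)\bigr)=\log\sum_kq(k),
\end{equation}
and that the maximizer is a.s.\ unique, with law proportional to $q$.

A random $\psi\in I^V$ is \emph{adapted} if each $\psi_x$ is a function of $(\omega,T,S)$ and of those $X_y$ with $T_y\leq T_x$. Maxima, minima and pointwise limits of adapted fields are adapted. We set
\[
f_x(\psi):=h_x(\psi)-X_x(\psi_x),\qquad\Delta(\psi,\psi'):=\sum_x\bigl(f_x(\psi)-f_x(\psi')\bigr).
\]
The quantity $\E f_o(\psi)$ will serve as the free energy. Note that $\sup_\psi|f_o(\psi)|$ is integrable. Convexity of $J_{xy}$ gives
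\begin{equation}\label{submod}
f_x(\psi\vee\psi')+f_x(\psi\wedge\psi')\leq f_x(\psi)+f_x(\psi').
\end{equation}

For finite sets $K\subset\Lambda$ let
\[
\mathcal C(K,\Lambda):=\{\psi\in I^V\mid\psi=0\text{ off }\Lambda,\ \psi\geq0\text{ off }K\},
\]
and let $\mu^{K,\Lambda}$ be the Gibbs distribution on this set, given $\omega$. Define $\tau^{K,\Lambda}$ by visiting the vertices of $\Lambda$ in the order of their times and choosing at $x$ the maximizer of
\begin{equation}\label{sampler}
k\mapsto X_x(k)+\log\mu^{K,\Lambda}(\psi_x=k\mid\text{the values chosen earlier}).
\end{equation}
Then $\tau^{K,\Lambda}$ is adapted, does not depend on $S$, and has law $\mu^{K,\Lambda}$ given $\omega$. The first assertion below is a version of \cite[Theorem 1]{HJ12}.

\begin{lemma}\label{opt}
The field $\tau^{K,\Lambda}$ is the a.s.\ unique minimizer of $\E\Delta(\psi,0)$ among adapted fields with values in $\mathcal C(K,\Lambda)$. It is increasing in $\Lambda$ and decreasing in $K$.
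\end{lemma}

\begin{proof}
By the chain rule, $\Delta(\psi,0)$ differs from
\[
-\sum_{x\in\Lambda}\Bigl(X_x(\psi_x)+\log\mu^{K,\Lambda}(\psi_x\mid\psi_y,\ y\in\Lambda,\ T_y<T_x)\Bigr)
\]
by an integrable term which does not depend on $\psi$. For adapted $\psi$, the variables $X_x$ are independent of $(\omega,T)$ and the earlier values. By \eqref{gumbel} each bracket has mean at most $0$, with equality exactly when $\psi_x$ maximizes \eqref{sampler}.

Next let $K'\subset K\subset\Lambda\subset\Lambda'$, $\tau=\tau^{K,\Lambda}$ and $\tau'=\tau^{K',\Lambda'}$. Then $\tau\wedge\tau'\in\mathcal C(K,\Lambda)$ and $\tau\vee\tau'\in\mathcal C(K',\Lambda')$. By \eqref{submod} both are minimizers, so $\tau\wedge\tau'=\tau$.
\end{proof}

We can therefore define the adapted fields
\[
\tau^K:=\lim_{\Lambda\uparrow V}\tau^{K,\Lambda},\qquad\tau:=\lim_{K\uparrow V}\tau^K .
\]
The limits do not depend on the exhaustions, so $\tau^\emptyset$ and $\tau$ are covariant. The conditional law $\mu^K$ of $\tau^K$ satisfies the DLR equation in $K$. Since the interaction has finite range, the conditional law of $\tau$ is a Gibbs measure.

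\subsection{Proof of Proposition \ref{relax}}

In this subsection $C$ denotes deterministic constants which may depend on $K$, $M$, $s$, $v$ and the bound on $J$. We first show that removing a finite part of the floor has a summable effect.

\begin{lemma}\label{l1}
For almost every $s$ and every finite $K$ we have $\E\sum_x(\tau^\emptyset_x-\tau^K_x)<\infty$.
\end{lemma}

\begin{proof}
We have
\[
\frac{d}{ds}\mu^{\emptyset,\Lambda}(\psi_o)=\sum_x\Cov_{\mu^{\emptyset,\Lambda}}(\psi_o,\psi_x).
\]
All terms are non-negative by the FKG inequality, and the integral over $s\in\R$ is at most $M$. By Fatou's lemma, $\Sigma(s):=\E\sum_x\Cov_{\mu^\emptyset}(\psi_o,\psi_x)$ has integral at most $M$. Hence it is finite for almost every $s$.

Outside $K$, the measure $\mu^K$ has density $Y/\mu^\emptyset(Y)$ with respect to $\mu^\emptyset$. Here $Y\in[1,C]$ is the ratio of the partition functions in $K$ without and with the floor, and it depends only on the spins in $\partial K$. Both functions $C\sum_{y\in\partial K}\psi_y\pm Y$ are increasing. For $x\notin K$, the FKG inequality therefore gives
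\[
|\mu^\emptyset(\psi_x)-\mu^K(\psi_x)|\leq|\Cov_{\mu^\emptyset}(Y,\psi_x)|\leq C\sum_{y\in\partial K}\Cov_{\mu^\emptyset}(\psi_y,\psi_x).
\]
Thus the expectation in the lemma is at most $2M|K|+C|\partial K|\Sigma(s)$.
\end{proof}

Fix such an $s$. We shall use the following interpolation twice. Let $\star$ stand for $\vee$ or $\wedge$. Let $\chi$ and $a^z$, $z\in V$, be adapted fields which depend covariantly on $(\omega,T,X)$. Let $\chi^t$ be the $\star$ of $\chi$ and all $a^z$ with $S_z\leq t$. This field is adapted and covariant. Assume that
\begin{equation}\label{summable}
\E\,|\{x\mid\chi_x\star a^o_x\neq\chi_x\}|<\infty,\qquad
\sup_t\E\sum_x|f_x(\chi^t\star a^o)-f_x(\chi^t)|<\infty .
\end{equation}
By the first condition and mass transport, once $(\omega,T,X)$ is given, $f_o(\chi^t)$ depends on only finitely many clocks. Its mean over the clocks thus has derivative equal to the mean of $\sum_z(f_o(\chi^t\star a^z)-f_o(\chi^t))$. The second condition allows us to apply Fubini's theorem and mass transport, and we obtain
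\begin{equation}\label{sweep}
\E f_o(\chi^t)-\E f_o(\chi)=\int_0^t\E\Delta(\chi^r\star a^o,\chi^r)\,dr .
\end{equation}

\begin{lemma}\label{updown}
We have $\E f_o(\tau)\leq\E f_o(\tau^\emptyset)\leq\E f_o(0)$.
\end{lemma}

\begin{proof}
\emph{Upward step.} Take $\star=\vee$, $\chi=0$ and $a^z=\tau^{\emptyset,B(z,R)}$. Condition \eqref{summable} holds because $a^o$ vanishes off $B(o,R)$ and $\chi^r\geq0$. The field $\chi^r\wedge a^o$ is adapted and lies in $\mathcal C(\emptyset,B(o,R))$. By \eqref{submod} and Lemma \ref{opt},
\[
\E\Delta(\chi^r\vee a^o,\chi^r)\leq\E\Delta(a^o,\chi^r\wedge a^o)\leq0 .
\]
Hence $\E f_o(\chi^\infty)\leq\E f_o(0)$. Since $\tau_x^{\emptyset,B(x,R)}\leq\chi^\infty_x\leq\tau^\emptyset_x$, letting $R\to\infty$ proves the second inequality.

\emph{Downward step.} Take $\star=\wedge$, $\chi=\tau^\emptyset$ and $a^z=\tau^{B(z,R)}$, and put $K=B(o,R)$. Both the passage from $\chi^r$ to $\chi^r\wedge\tau^K$ and the passage from $\tau^K$ to $\chi^r\vee\tau^K$ change only the set
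\[
N:=\{\chi^r>\tau^K\}\subset\{\tau^\emptyset>\tau^K\}.
\]
The larger set has finite expected size by Lemma \ref{l1}.

We also need to control the unbounded noise on $N$. In every sampler \eqref{sampler} the values $0,\dots,M$ are allowed, and the conditional probabilities of two allowed values have ratio at most $e^C$. So the chosen value $k$ satisfies $X_x(k)\geq X_x(j)-C$ for $0\leq j\leq M$. For $x\in N\setminus K$, both $\chi^r_x$ and $\tau^K_x$ are non-negative, and each is the value chosen by some sampler, because $I$ is finite. Hence
\[
|X_x(\chi^r_x)-X_x(\tau^K_x)|\leq C\qquad\forall x\in N\setminus K.
\]
It follows that exchanging these two values on any subset of $N$ changes $(f_x)_{x\in V}$, in $\ell^1$-norm, by at most the integrable quantity
\begin{equation}\label{dom}
C\,|\{\tau^\emptyset>\tau^K\}|+2\sum_{x\in K}\max_k|X_x(k)| .
\end{equation}
In particular \eqref{summable} holds.

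For finite sets $K\subset L\subset\Lambda$, let $\psi$ be equal to $\chi^r\vee\tau^K$ on $L$ and to $\tau^{K,\Lambda}$ elsewhere. It is adapted and lies in $\mathcal C(K,\Lambda)$, so $\E\Delta(\psi,\tau^{K,\Lambda})\geq0$. This sum involves only $x\in L\cup\partial L$, so we may let $\Lambda\uparrow V$. Using \eqref{dom}, we then let $L\uparrow V$ and get $\E\Delta(\chi^r\vee\tau^K,\tau^K)\geq0$. By \eqref{submod},
\[
\E\Delta(\chi^r\wedge\tau^K,\chi^r)\leq-\E\Delta(\chi^r\vee\tau^K,\tau^K)\leq0 .
\]
Now \eqref{sweep} gives $\E f_o(\chi^\infty)\leq\E f_o(\tau^\emptyset)$. Since $\tau_x\leq\chi_x^\infty\leq\tau_x^{B(x,R)}$, letting $R\to\infty$ proves the first inequality.
\end{proof}

Lemma \ref{updown} says that $\E h_o(\tau)\leq\E h_o(0)+\E X_o(\tau_o)$. It remains to bound the last term, which plays the role of the entropy.

Fix a self-avoiding path $o=x_0,x_1,x_2,\dots$ and let $n_*$ be the first $n$ with $T_{x_n}<T_o$. Then $\PP(n_*>n)=\frac1{n+1}$, so $\E\log n_*<\infty$. The weights
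\[
q(k)=\tfrac13\bigl(1+|k-\tau_{x_{n_*}}|\bigr)^{-2}
\]
have sum less than $1$ and are independent of $X_o$. Put $Z:=\sum_{n\geq1}n^{-2}|\tau_{x_n}-\tau_{x_{n-1}}|$, so that $|\tau_o-\tau_{x_{n_*}}|\leq n_*^2Z$. By \eqref{gumbel} and Jensen's inequality,
\[
\E X_o(\tau_o)\leq-\E\log q(\tau_o)\leq\log3+4\,\E\log n_*+2\log(1+\E Z).
\]
As $\E Z\leq2\,\E\sum_{y\sim o}|\tau_y-\tau_o|$, Proposition \ref{relax} holds with $\psi=\tau$. \qed

\subsection{Proof of Theorem \ref{tilt}}

Lift $b$ to $\tilde b\in\R^V/\Z$ by choosing $\tilde b_o$ uniformly modulo $1$, independently of $b$. Then $\omega:=\tilde b$ is homogeneous. The field $\zeta:=\lfloor\tilde b\rfloor\in\Z^V/\Z$ has finite energy.

Given $M$, choose $L$ so large that for every edge
\[
\E\bigl[U(|\zeta_y-\zeta_x|+2M);\,|\zeta_y-\zeta_x|>L\bigr]\leq M^{-1}.
\]
Apply Proposition \ref{relax} with some $|s|\leq M^{-1}$ and
\[
J_{xy}(k)=\beta\,U(\zeta_y-\zeta_x+k)\,\1_{\{|\zeta_y-\zeta_x|\leq L\}},\qquad v(k)=M^{-1/2}|k| .
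\]
For $\varphi^M:=\zeta+\psi$ we obtain
\[
\beta\en(\varphi^M)+M^{-1/2}\E|\psi_o|\leq\beta\en(\zeta)+\beta D+1+C_0+2\log\bigl(1+4\en(\varphi^M)+4\en(\zeta)\bigr).
\]
Since $\en(\varphi^M)$ is finite, both terms on the left are bounded uniformly in $M$. In particular, the increments of $\varphi^M$ are bounded in $L^p$, and $\PP(|\psi_o|>M/2)\to0$. Along a subsequence, $(b,\varphi^M)$ converges in law to a homogeneous pair $(b,\varphi)$ with $\en(\varphi)<\infty$.

To check the DLR equation, fix a finite $\Lambda$. With probability tending to one, no edge touching $\Lambda$ has $|\zeta_y-\zeta_x|>L$, and $|\psi|\leq M/2$ on $\Lambda$. On this event, resampling $\psi$ in $\Lambda$ replaces $\varphi^M$ by $\varphi^M+a$ with weight
\[
\exp\Bigl(-\beta\bigl(H(\varphi^M+a)-H(\varphi^M)\bigr)+O(M^{-1/2}\|a\|_1)\Bigr),
\]
where $a$ ranges over a subset of $\Z^\Lambda$ containing $\{\|a\|_\infty\leq M/2\}$. The increments of $\varphi^M$ are tight, and the energy difference grows at least linearly in $\|a\|_1$. Hence the total variation distance between this kernel and $\gamma_\Lambda(\cdot\mid\varphi^M)$ tends to zero in probability. For a bounded local function $F$ of the increments we get $\E F(\varphi^M)-\E(\gamma_\Lambda F)(\varphi^M)\to0$. As $\gamma_\Lambda F$ is again local, the law of $\varphi$ is a GGM.

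Finally, $\varphi^M-\tilde b$ is a bounded real field, homogeneous jointly with $b$. So \eqref{parts} gives \eqref{flux} for $\varphi^M$. To pass to the limit, approximate each $\theta_{oy}$ in $L^{p/(p-1)}$ by bounded continuous functions of $b$, and use the uniform $L^p$ bound. \qed

\subsection{Proof of Theorem \ref{main}}

For a homogeneous measure, the conditional mean of a bounded local function given the invariant events is an a.s.\ limit, along a subsequence, of $P^n(o,\cdot)$-averages of its translates. Since $P^n(o,x)\to0$, such limits are not affected by changing finitely many heights. As on $\Z^d$ \cite[Chapter 14]{Ge11}, it follows that almost all ergodic components of a homogeneous GGM are GGMs.

\begin{lemma}\label{alt}
An ergodic GGM $\nu$ is either localized or delocalized, and not both. If $\Gamma$ has property (T), then $\nu$ is localized.
\end{lemma}

\begin{proof}
Under a localized measure the variables $\varphi_x-\varphi_o$, $x\in V$, are tight. So the two cases exclude each other.

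Let $\tilde\nu$ be the $\sigma$-finite measure on $\Z^V$ obtained from $\nu$ by giving $\varphi_o$ the counting measure. It is $\Gamma$-invariant. For the covariant maps $\xi^k_x:=\1_{\{\varphi_x=k\}}\in L^2(\tilde\nu)$ we have
\[
\langle\xi^0,P^n\xi^k\rangle=\sum_xP^n(o,x)\,\nu(\varphi_x-\varphi_o=k).
\]
Thus $\nu$ is delocalized unless $L^2(\tilde\nu)$ contains an invariant unit vector $F$.

In the latter case $|F|^2\tilde\nu$ is a homogeneous probability measure. By ergodicity of $\nu$ it projects to $\nu$, and so does almost every ergodic component $\mu$ of it. Along a subsequence, $\mu$-almost surely,
\[
\sum_xP^n(o,x)\1_{\{\varphi_x=k\}}\to\pi_\mu(k)\qquad\forall k\in\Z.
\]
The set of configurations with this property is stable under finite changes and meets every class of $\Z^V/\Z$ at most once. Hence the DLR equations for $\nu$ imply those for $\mu$, and $\nu$ is localized.

Finally, the unit vectors $\xi_x=(2n+1)^{-1/2}\1_{\{|\varphi_x|\leq n\}}$ satisfy
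\[
\|\xi_y-\xi_o\|^2=2\int\min\Bigl(1,\frac{|\varphi_y-\varphi_o|}{2n+1}\Bigr)d\nu\to0 .
\]
So $L^2(\tilde\nu)$ has no gap, and under property (T) it has an invariant unit vector.
\end{proof}

This proves part (i). The next lemma is the Gaussian form of the theorem of \cite{Mo95,KoS97,Sha00}. We include the known spectral argument, cf.\ \cite{Oz18}.

\begin{lemma}\label{harm}
If $\Gamma$ does not have property (T), then there is a non-zero centred Gaussian tilt $b$ which is a.s.\ harmonic. The variance of $b_x-b_o$ is unbounded in $x$.
\end{lemma}

\begin{proof}
Take a representation with no gap and no non-zero invariant vector. By \eqref{dirichlet}, the number $1$ lies in the spectrum of $P$ but is not an eigenvalue. Choose $\xi^n$ in the spectral subspace of $[1-\frac1n,1)$ with $\langle\xi^n,(1-P)\xi^n\rangle=1$. Then $\|(1-P)\xi^n\|^2\leq\frac1n$.

The centred Gaussian field with covariance $\mathrm{Re}\langle\xi^n_x,\xi^n_y\rangle$ is homogeneous, and the variances of its increments at $o$ add up to $4D$. Any subsequential limit $b$ of the increments is non-zero and harmonic. Along the random walk, $b$ is a martingale whose steps have a fixed positive second moment. So $\sum_xP^n(o,x)\Var(b_x-b_o)$ grows linearly in $n$.
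\end{proof}

To prove part (ii), apply Theorem \ref{tilt} to the tilt $tb$, $t>0$, and to the flow $\theta_{xy}=b_y-b_x$. We get a homogeneous pair $(b,\varphi)$ with
\begin{equation}\label{large}
\langle\theta,\nabla\varphi\rangle=4Dt .
\end{equation}
Decompose its law into ergodic components. In almost every component, the law of $\varphi$ is an ergodic GGM of finite energy, and $\theta$ is a divergence-free flow with all moments.

If this GGM is localized, then by the proof of Lemma \ref{alt} it has a lift to $\Z^V$ which is a covariant function of the increments. By \eqref{parts}, such a component contributes zero to \eqref{large}. Suppose that all delocalized ergodic GGMs of finite energy had energy at most $\en_*$. Then Young's inequality would give
\[
4Dt\leq\E\sum_{y\sim o}|\theta_{oy}|^{\frac p{p-1}}+\frac{2\en_*}{c},
\]
which is false for large $t$. Hence there are delocalized ergodic GGMs of arbitrarily large finite energy. \qed

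\section{Proof of Theorems \ref{walls} and \ref{free}}\label{sec:proof2}

\subsection{Barriers and Gibbs measures}

Configurations $\zeta^-\leq\zeta^+$ are \emph{$\kappa$-barriers} if for all finite $F\subset V$
\[
H(\zeta^++\1_F)-H(\zeta^+)\geq\kappa|F|,\qquad H(\zeta^--\1_F)-H(\zeta^-)\geq\kappa|F| .
\]
These are one-sided versions of the excess energy bounds in \cite{CKL23,DCL}. We put $\delta:=\sum_{n\geq1}(eD)^ne^{-\beta\kappa n}$.

\begin{lemma}\label{barrier}
Let $(\zeta^-,\zeta^+)$ be a homogeneous pair of $\kappa$-barriers and let $\delta<1$. Then there is a covariant function $\varphi$ of this pair and of independent i.i.d.\ labels whose law is a Gibbs measure, and such that for all $j\geq1$
\[
\PP(\varphi_x\geq\zeta^+_x+j\mid\zeta^\pm)\leq\delta^j,\qquad\PP(\varphi_x\leq\zeta^-_x-j\mid\zeta^\pm)\leq\delta^j .
\]
The construction commutes with joint height shifts. In particular, it yields a homogeneous GGM if the pair is defined only modulo these shifts.
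\end{lemma}

\begin{proof}
For finite $K\subset\Lambda$ consider the Gibbs distribution on
\[
\{\varphi\mid\varphi=\zeta^+\text{ off }\Lambda,\ \varphi\geq\zeta^+\text{ off }K\}.
\]
Suppose that $\varphi_x\geq\zeta^+_x+j$, and let $F\subset\Lambda$ be the component of $x$ in $\{\varphi\geq\zeta^++j\}$. Then $\varphi-\1_F$ is admissible. On an edge with $y\in F$ and $z\notin F$ we have $\varphi_y-\varphi_z\geq\zeta^+_y-\zeta^+_z+1$. By convexity,
\[
H(\varphi)-H(\varphi-\1_F)\geq H(\zeta^++\1_F)-H(\zeta^+)\geq\kappa|F| .
\]
At most $(eD)^n$ connected sets of size $n$ contain $x$. Hence the event $\{\varphi_x\geq\zeta^+_x+j\}$ has at most $\delta$ times the probability of $\{\varphi_x\geq\zeta^+_x+j-1\}$, and the first bound follows. The second is symmetric, since the components of $\{\varphi\leq\zeta^--j\}$ lie in $K$.

Now sample all these distributions simultaneously. Visit the vertices in the order of i.i.d.\ times, and invert the conditional distribution functions using one uniform variable per vertex. By Holley's inequality, the samples increase in $\Lambda$ and decrease in $K$. Let first $\Lambda\uparrow V$ and then $K\uparrow V$. The limits are finite by the two bounds, and the resulting field has the stated properties.
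\end{proof}

\begin{lemma}\label{criterion}
Suppose that for some $\kappa>0$ the following holds. For every probability vector $\rho$ with finite support $A$ and every $\alpha>0$ there is an ergodic pair of $\kappa$-barriers with
\[
\PP\bigl(\zeta^-=\zeta^+=a\text{ on }B(o,1)\bigr)\geq\rho(a)-\alpha\qquad\forall a\in A.
\]
Then the model has arbitrary localization profiles.
\end{lemma}

\begin{proof}
Let $\delta\leq\frac14$. The Gibbs measure of Lemma \ref{barrier} is ergodic and satisfies
\[
\mu(\varphi_x=\varphi_y=a)\geq(1-4\delta)(\rho(a)-\alpha),
\]
\[
\pi_\mu(i)\leq|A|\alpha+\sum_{a\in A}(\rho(a)+|A|\alpha)\delta^{|i-a|}\leq\rho(i)+4\delta\max\rho+4|A|\alpha .
\]
Take $c=\kappa/2$, and choose $\beta_0$ such that $4\delta<e^{-c\beta}$ for $\beta\geq\beta_0$. Then \eqref{profile} holds for small $\alpha$.
\end{proof}

The next observation controls the weights in the ergodic components.

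\begin{lemma}\label{mean}
Let $(z_x)$ be a covariant field of complex numbers of modulus one. Suppose that $\E z_x\bar z_y\to0$ as $d'(x,y)\to\infty$, for some unbounded pseudo-metric $d'$ on $V$. Then $z_o$ has mean zero in almost every ergodic component.
\end{lemma}

\begin{proof}
The conditional mean of $z_x$ given the invariant events does not depend on $x$. Averaging over $n$ vertices which are pairwise far apart for $d'$ shows that its squared $L^2$-norm is at most $2/n$.
\end{proof}

\subsection{Proof of Theorem \ref{walls}}

Suppose first that $\Gamma$ has property (T), and that \eqref{profile} holds with $\rho$ uniform on $\{0,1\}$. The vectors $\xi_x=\1_{\{\varphi_x=0\}}-\pi_\mu(0)$ lie in the space of mean-zero functions in $L^2(\mu)$, which has no non-zero invariant vector. As $\beta\to\infty$ we have $\|\xi_o\|^2\to\frac14$, while $\|\xi_y-\xi_o\|^2\leq e^{-c\beta}$ for $y\sim o$. This contradicts the uniform gap \eqref{gap}.

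Now let an expanding wall structure with gap $\lambda$ be given. We verify the hypothesis of Lemma \ref{criterion} with $\kappa=\lambda/8$. By approximation, we may assume that $\rho$ is the image of the uniform distribution under a map $\Phi:\Z_n\to A$.

\emph{Step 1: A colouring with sparse interfaces.} Let $\mathcal N$ be a Poisson process on $(W\times\Z_n)\sqcup(V\times[0,\infty))$. Its intensity is $\epsilon m$ times the uniform distribution on the first part, and counting measure times Lebesgue measure on the second. The second part only provides i.i.d.\ continuous vertex labels. Choose $c_o\in\Z_n$ uniformly and independently, and set
\[
c_x:=c_o+\sum_{(w,j)\in\mathcal N\cap(W\times\Z_n)}j\,\bigl(\1_{V_w}(x)-\1_{V_w}(o)\bigr),\qquad\zeta_x:=\Phi(c_x).
\]
The pair $(\mathcal N,c)$ is homogeneous, and $\en(\zeta)\to0$ as $\epsilon\to0$. For a non-trivial character $z$ of $\Z_n$ we have
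\[
\E\,z(c_x)\overline{z(c_y)}=e^{-\epsilon d_W(x,y)}.
\]
By Lemma \ref{mean}, $\zeta_o$ has law $\rho$ in almost every ergodic component.

\emph{Step 2: Small sets expand.} We claim that every covariant function $u$ of $(\mathcal N,c)$ with values in $\{0,1,\dots\}^V$ and $\E u_o\leq\frac1{2n}$ satisfies
\begin{equation}\label{sse}
\E\sum_{y\sim o}|u_y-u_o|\geq\frac\lambda2\,\E u_o .
\end{equation}
Let first $F$ be a square-integrable covariant real field which depends on $\mathcal N$ alone. Let $F_{x,k}$ be the kernels of the Wiener--It\^o expansion of $F_x$, so that $\Var F_x=\sum_{k\geq1}k!\|F_{x,k}\|^2$ \cite[Chapter 18]{LaPe}. In this sum, integrate out everything except the $(W\sqcup V)$-coordinate of the first variable, and call the square root of the result $\xi_x$. This defines a covariant map into $L^2(W)\oplus\ell^2(V)$ with $\|\xi_x\|^2=\Var F_x$. The triangle inequality gives $\|\xi_y-\xi_x\|^2\leq\Var(F_y-F_x)$. Hence
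\[
\lambda\Var F_o\leq\E\sum_{y\sim o}(F_y-F_o)^2 .
\]
Now $\bar u:=\sum_{i\in\Z_n}u(\mathcal N,c+i)$ depends on $\mathcal N$ alone, and $\PP(\bar u_o>0)\leq\frac12$. Apply the last inequality to $\1_{\{\bar u\geq j\}}$ and sum over $j\geq1$. This gives \eqref{sse} for $\bar u$. Since $\E\bar u_o=n\,\E u_o$ and $\E|\bar u_y-\bar u_o|\leq n\,\E|u_y-u_o|$, the claim follows.

\emph{Step 3: The barriers.} Let $\mathcal U$ be the set of all $u$ as in Step 2 with
\[
\en(\zeta+u)\leq\en(\zeta)+\kappa\,\E u_o .
\]
It contains $0$, and by Fatou's lemma it is closed under increasing limits. So it has an element $u$ which is maximal up to null sets. From $U(k)\geq|k|$ and \eqref{sse} we get $\en(\zeta+u)\geq\frac\lambda4\E u_o-\en(\zeta)$. Therefore, for small $\epsilon$,
\begin{equation}\label{small}
\E u_o\leq\frac{16}\lambda\,\en(\zeta)\leq\frac1{4n}.
\end{equation}

We claim that $\zeta^+:=\zeta+u$ is an upper $\kappa$-barrier. Otherwise, for some $R$, the ball $B(o,R)$ contains with positive probability a set $F$ such that
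\[
H(\zeta^++\1_F)-H(\zeta^+)<\kappa|F| .
\]
Among the centres of such balls, keep those whose label is smaller than that of every other such centre within distance $2R+2$. Some remain, because i.i.d.\ labels admit no infinite decreasing chain with bounded steps. Keeping only the labels in a suitable short interval, we can make their density positive and as small as we wish.

Use the labels to choose one set $F$ in each remaining ball, and add all the indicators $\1_F$ to $u$. No edge touches two of these sets. By mass transport and \eqref{small}, the new field belongs to $\mathcal U$. This contradicts maximality.

The same argument for $-\zeta$ gives a lower barrier $\zeta^-\leq\zeta$. By \eqref{small}, the probability that $\zeta^-=\zeta^+=\zeta_o$ on $B(o,1)$ exceeds $1-\alpha$ for small $\epsilon$. Then it also does so in some ergodic component in which $\zeta_o$ has law $\rho$, and Lemma \ref{criterion} applies. \qed

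\subsection{Proof of Theorem \ref{free}}

Let $S_0$ be a finite symmetric generating set of $\Gamma$. Add to it a free basis, with inverses, of a free subgroup of rank $k$, where $2k\geq|S_0|+5$. In the resulting Cayley graph $G$, the edges given by this basis form a spanning forest of $2k$-regular trees.

Call $\eta\in\Z^V$ \emph{sparse} if at each vertex it changes along at most one forest edge. A finite set $F$ has at least $(2k-2)|F|$ forest edges in its boundary, and a sparse $\eta$ changes along at most $|F|$ of them. For $U(i)=|i|$ we get
\[
H(\eta\pm\1_F)-H(\eta)\geq(2k-4-|S_0|)|F|\geq|F| .
\]
Thus $(\eta,\eta)$ is a pair of $1$-barriers. The next lemma shows that sparse configurations can follow any slowly varying profile.

\begin{lemma}\label{glue}
Let $(q_x)_{x\in V}$ be probability vectors on $\Z$ with $q_y\geq(1-\frac1{2k})q_x$ for all $x\sim y$. Then there is a random sparse $\eta$ with marginals $q_x$, whose law depends on $q$ in a way which commutes with $\Gamma$ and with height shifts.
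\end{lemma}

\begin{proof}
On a forest edge, couple $q_x$ and $q_y$ by $Q_{xy}(a,a)=\min(q_x(a),q_y(a))$ and
\[
Q_{xy}(a,a')=\frac{(q_x-q_y)^+(a)\,(q_y-q_x)^+(a')}{\|(q_x-q_y)^+\|_1},\qquad a\neq a',
\]
with $0/0=0$. Define a law on the forest star of $x$ as follows. The configuration which equals $a'\neq a$ at one neighbour $y$, and $a$ on the rest of the star, gets mass $Q_{xy}(a,a')$. The constant configuration $a$ gets mass $q_x(a)-\sum_y(q_x-q_y)^+(a)$, which is non-negative by assumption.

The edge marginals of these star laws are the $Q_{xy}$, so adjacent stars are consistent. On each tree there is then a unique law with these star marginals under which the two sides of any edge are independent given the values at its endpoints. Use independent samples on different trees.
\end{proof}

Each of (ii) and (iii) implies (i), by Theorems \ref{walls} and \ref{main}(i).

Assume (i) and let $b$ be given by Lemma \ref{harm}. Lift $\epsilon b$ to $\tilde b\in\R^V/\Z$ as in the proof of Theorem \ref{tilt}. Put $\zeta_x:=\Phi(\tilde b_x\bmod1)$, where $\Phi:\R/\Z\to A$ maps Lebesgue measure to $\rho$. Let
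\[
q_x(a)\propto\alpha'+\bigl(1-R^{-1}\mathrm{dist}(x,\{\zeta=a\})\bigr)^+,\qquad a\in A .
\]
Choose first $\alpha'$ small, then $R$ so large that Lemma \ref{glue} applies, and finally $\epsilon$ so small that $\zeta$ is constant on $B(o,R+1)$ with probability close to one. Then $\eta=\zeta_o$ on $B(o,1)$ with probability greater than $1-\alpha$. By Lemma \ref{mean}, applied to $e^{2\pi il\tilde b_x}$ for all integers $l\neq0$, the variable $\zeta_o$ has law $\rho$ in almost every ergodic component of $(\tilde b,\eta)$. Passing to a suitable component and using Lemma \ref{criterion}, we obtain (ii).

For the remaining assertions let $b$ be any centred Gaussian tilt, with lift $\tilde b\in\R^V/\Z$. For small $r>0$ put
\[
s_x:=\frac1r\sup_z e^{-r\,\mathrm{dist}(x,z)}\Bigl(1+\max_{y\sim z}|b_y-b_z|\Bigr),\qquad q_x(a)\propto\bigl(s_x+|a-\tilde b_x|\bigr)^{-2}.
\]
The supremum is finite by the Borel--Cantelli lemma. For $x\sim y$ we have
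\[
s_x+|a-\tilde b_x|\leq(e^r+r)\bigl(s_y+|a-\tilde b_y|\bigr),
\]
so Lemma \ref{glue} applies if $r$ is small. For large $\beta$, Lemma \ref{barrier} now gives a homogeneous GGM such that $\varphi-\tilde b$ is a homogeneous real field. Consequently,
\begin{equation}\label{tight}
\text{the variables }(\varphi_x-\varphi_o)-(b_x-b_o),\ x\in V,\text{ are tight.}
\end{equation}

With $b$ from Lemma \ref{harm}, \eqref{tight} shows that the variables $\varphi_x-\varphi_o$ are not tight. So the ergodic components cannot almost all be localized, and (iii) follows.

If $\Gamma$ has the Haagerup property, the isonormal Gaussian process along an orbit of a proper affine action is a tilt $b$ with $\Var(b_x-b_o)\to\infty$. Then \eqref{tight} gives $\nu(\varphi_x-\varphi_o=j)\to0$ for every $j\in\Z$. Conversely, given such a $\nu$, the functions
\[
x\mapsto\int e^{-t|\varphi_x-\varphi_o|}\,d\nu,\qquad t>0,
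\]
are positive definite on $\Gamma$, vanish at infinity, and tend pointwise to $1$ as $t\to0$. Hence $\Gamma$ has the Haagerup property. \qed

\end{document}
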